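\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hc}{\mathrm{H}^r_{\mathrm{c}}}
\newcommand{\Galp}{\mathrm{Gal}_p}
\newcommand{\Crit}{\mathrm{Crit}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

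\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$p$-adic $L$-functions for symplectic representations of $\GL(2n)$\\ from a single automorphic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_{2n}$ over a number field, of symplectic type and spherical above $p$. Williams attached a $p$-adic $L$-function to each non-critical regular spin refinement of $\pi$. We give a shorter proof of this theorem, in the same generality. The distribution is defined by one pairing, on an automorphic cycle with no level structure at $p$. Its growth and its interpolation property both follow from applying a power of $U_p$ to that cycle. The factor at $p$ is computed for all characters at once, as a Godement--Jacquet gamma factor.
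\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The critical values of an automorphic $L$-function are expected to have two arithmetic properties.
\begin{enumerate}[(I)]
\item They become algebraic on division by suitable periods (Deligne).
\item After a modification at $p$, they are the values of a $p$-adic distribution of controlled growth (Coates--Perrin-Riou, Panchishkin).
\end{enumerate}
Consider a regular algebraic cuspidal automorphic representation of $\GL_{2n}$ of symplectic type (a \emph{RASCAR}) over an arbitrary number field. In the standard critical range, an automorphic form of (I) is due to Jiang--Sun--Tian \cite{JST}, and the distribution in (II) was constructed by Williams \cite{Wil}. The purpose of this paper is to simplify the proof of the latter result.

\subsection{Main result}

Let $F$ be a number field and $\pi$ a RASCAR of $\GL_{2n}(\A_F)$ that is spherical at each $\pri|p$, with Satake characters $\theta_{\pri,1},\dots,\theta_{\pri,2n}$. Let $Q$ be the $(n,n)$-parabolic. Let $\tilde\pi=(\pi,(\alpha_\pri)_{\pri|p})$ be a regular spin $Q$-refinement (\S\ref{sec:p}), with normalised eigenvalues $\alpha_\pri^\circ$, and suppose that $\tilde\pi$ is non-$Q$-critical (\S\ref{sec:construction}).

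Write $\Galp$ for the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$, and $\Crit(\pi)$ for the set of standard critical Hecke characters of $p$-power conductor. Each $\chi\in\Crit(\pi)$ gives a $p$-adic character $\chi_{[p]}$ of $\Galp$. We denote by $L^{(p)}(\pi,\chi)$ the value at $s=1/2$ of the completed $L$-function of $\pi\times\chi$ with its factors above $p$ removed.

\begin{thmA}[{Williams \cite[Thm.~A]{Wil}}]
Fix an isomorphism $i_p:\C\to\overline\Q_p$ and a constant $A\in\C^\times$. There are a finite extension $L/\Q_p$ and an $L$-valued locally analytic distribution $L_p(\tilde\pi)$ on $\Galp$ with the following properties.
\begin{enumerate}[(a)]
\item If $\chi\in\Crit(\pi)$ has conductor $\prod_{\pri|p}\pri^{\beta_\pri}$, then
\[
i_p^{-1}\Big(\int_{\Galp}\chi_{[p]}\,dL_p(\tilde\pi)\Big)
=A\cdot\tau(\chi_f)^n\cdot\prod_{\pri|p}e(\pi_\pri,\chi_\pri)\cdot\frac{L^{(p)}(\pi,\chi)}{\Omega_{\pi,\chi_\infty}},
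\]
where $\tau(\chi_f)$ is the Gauss sum, $\Omega_{\pi,\chi_\infty}$ is the period of \S\ref{sec:infty}, and
\[
e(\pi_\pri,\chi_\pri)=
\begin{cases}
q_\pri^{\beta_\pri(n^2-n)/2}\,\alpha_\pri^{-\beta_\pri}&\text{if }\beta_\pri>0,\\[4pt]
\displaystyle\prod_{i=n+1}^{2n}\frac{1-\theta_{\pri,i}^{-1}\chi_\pri^{-1}(\varpi_\pri)q_\pri^{-1/2}}{1-\theta_{\pri,i}\chi_\pri(\varpi_\pri)q_\pri^{-1/2}}&\text{if }\beta_\pri=0.
\end{cases}
\]
\item $L_p(\tilde\pi)$ is admissible of growth $(v_p(\alpha_\pri^\circ))_{\pri|p}$.
\end{enumerate}
\end{thmA}

In \cite{Wil}, $A$ is one particular constant. The sign conventions in the period are compared in Remark \ref{rem:sign}. Should a denominator in $e(\pi_\pri,\chi_\pri)$ vanish, it is to be cancelled against the same factor of $L^{(p)}$.

\subsection{The method}

The proof in \cite{Wil} uses a tower of twisted cycles of level $p^\beta$ for $H=\GL_n\times\GL_n$. It requires evaluation maps on each connected component, their compatibility with changes of coefficients, component and level, a support lemma, an alignment of branching laws, a volume formula, and a local Birch lemma. Most of these, and the growth estimate, rest on proofs in \cite{BDW,BDGJW}.

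Here we use only the untwisted cycle of level $H(\Z_p)$. A locally analytic function $f$ on $\Galp$ equips it with explicit coefficients, giving a cycle $\cyc(f)$. If $\Phi$ is the overconvergent eigenclass supplied by the hypothesis, the $p$-adic $L$-function is a constant multiple of
\[
f\longmapsto\langle\Phi,\cyc(f)\rangle=(\alpha^\circ)^{-\bm}\big\langle\Phi,\cyc(f)U^{\bm}\big\rangle .
\]
The Hecke operator $U^\bm$ restricts the coefficients to small balls and rescales. If $f$ is integral and analytic at that radius, the new coefficients are integral, which gives (b). If $f=\chi_{[p]}$, they are algebraic, so the pairing is a Friedberg--Jacquet integral. Its factor at $\pri$ is a Godement--Jacquet integral whose dual integral is $1$, which gives (a).

From \cite{Wil,BDW,BDGJW} we take definitions only. Besides basic representation theory and topology, we quote the zeta integrals of Friedberg--Jacquet and Godement--Jacquet, the Jacquet--Shalika bound on Satake parameters, the properness of automorphic cycles, and Borel's theorem on rapidly decreasing forms. The archimedean non-vanishing theorem of \cite{JST} is needed to define $\Omega_{\pi,\chi_\infty}$, as it is in \cite{Wil}, and has no other role.

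\subsection{Relation to the literature}

Over totally real fields, these $p$-adic $L$-functions were constructed under ordinarity hypotheses in \cite{AG94,Geh18,DJR}, and for finite slope in \cite{BDW,BDGJW,DJ}. Liu--Sun \cite{LS} treat the nearly ordinary case by means of relative completed cohomology.

The ingredients of our proof have clear precedents. For $\GL_2$, the use of a single cycle goes back to Pollack--Stevens \cite{PS11}, and our pairing is a higher rank version of the period map of Bergdall--Hansen \cite{BH}. The function $f(\det X)\rho(X)$ in \eqref{eq:section} is the one used in \cite{BDW,Wil} to interpolate branching laws, and Lemma \ref{lem:branching} is akin to the product formula for branching vectors in \cite{BDGJW}. Test vectors supported in the open cell come from Spie{\ss} \cite{Spi14} and Gehrmann \cite{Geh18}. That the modified Euler factor is a gamma factor arising from the open orbit is the point of view of \cite{LS,JLST}. Finally, Lemma \ref{lem:open} plays the part of \cite[Lem.~3.6]{DJR}, and its proof is a variant of the orbit argument of Ash--Ginzburg \cite{AG94}. Our contribution is to combine these ideas into a direct proof for all $n$, all $F$ and all non-$Q$-critical refinements.

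\section{Preliminaries}

\subsection{Notation}

We identify $\C$ with $\overline\Q_p$ through $i_p$. Let $\Sigma$ be the set of embeddings of $F$ in $\C$. The field $L$ is a finite extension of $\Q_p$ containing every $\sigma(F)$, and is enlarged when necessary. For $\bj\in\Z^\Sigma$ and $x$ a unit of $F\otimes\R$ or $F\otimes\Q_p$, put $x^\bj=\prod_\sigma\sigma(x)^{j_\sigma}$.

At a finite place $v$ we have the valuation ring $\cO_v$, a uniformiser $\varpi_v$, and the residue cardinality $q_v$. The standard additive character $\psi$ of $F\backslash\A_F$ has conductor $\varpi_v^{-\delta_v}\cO_v$ at $v$. Put $\cO_p=\prod_{\pri|p}\cO_\pri$. A \emph{multiexponent} is a tuple $\bm=(m_\pri)_{\pri|p}$ of integers $m_\pri\geq1$. We write $\varpi^\bm=(\varpi_\pri^{m_\pri})_\pri\in\cO_p$, $\alpha^\bm=\prod\alpha_\pri^{m_\pri}$, and so on.

Let $G=\mathrm{Res}_{F/\Q}\GL_{2n}$, with centre $Z_G$ and block diagonal subgroup $H=\mathrm{Res}_{F/\Q}(\GL_n\times\GL_n)$. Elements of $H$ are written $h=(h_1,h_2)$. The block upper and lower triangular parabolics are $Q=HN$ and $\overline Q=H\overline N$. Let $J_p=\prod J_\pri\subset\GL_{2n}(\cO_p)$ consist of the matrices that are block upper triangular modulo each $\pri$. Put
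\[
u(X)=\mat1X01,\qquad t_\pri=\mat{\varpi_\pri}001,\qquad g_Y=u(Y)t^\bm ,
\]
suppressing $\bm$ from the last notation. The Hecke operator $U^\bm=\prod U_\pri^{m_\pri}$ is attached to the double coset $J_pt^\bm J_p=\coprod_Yg_YJ_p$. Here and below $Y$ runs over representatives of $\M_n(\cO_p)/\varpi^\bm\M_n(\cO_p)$.

We shall meet algebraic, analytic and smooth functions satisfying
\begin{equation}\label{eq:law}
f(\bar nhg)=\langle h\rangle f(g)\qquad(\bar n\in\overline N,\ h\in H)
\end{equation}
for some representation $\langle\cdot\rangle$ of $H$. For all of them we write $f[X]=f(u(-X))$. Right translation then acts by
\begin{equation}\label{eq:action}
(u(Y)f)[X]=f[X-Y],\qquad (hf)[X]=\langle h\rangle f[h_1^{-1}Xh_2].
\end{equation}

\subsection{RASCARs, weights and critical characters}

The Shalika group $\cS$ consists of the elements $(a,a)u(X)$. Given a Hecke character $\eta$, let $\eta\otimes\psi$ send this element to $\eta(\det a)\psi(\tr X)$. That $\pi$ is symplectic means that for some $\eta$, which we fix, its central character is $\eta^n$ and its period against $(\cS,\eta\otimes\psi)$ is non-zero.

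Let $K_\infty\subset G(\R)$ be the product of $Z_G(\R)$ and the standard maximal compact subgroup. Let $\lambda=(\lambda_{\sigma,i})$ be the weight of $\pi$, so that $\pi_\infty\otimes V_\lambda^\vee$ has non-zero $(\mathfrak g,K_\infty^\circ)$-cohomology, $V_\lambda$ being the representation of highest weight $\lambda$. A Hecke character has infinity type $\bj$ if it equals $x^\bj$ on the identity component of $(F\otimes\R)^\times$. Since $\pi\cong\pi^\vee\otimes\eta$, the character $\eta$ has an infinity type $\sw$, and
\begin{equation}\label{eq:pure}
\lambda_{\sigma,i}+\lambda_{\sigma,2n+1-i}=\sw_\sigma\qquad\text{for all }\sigma,i
\end{equation}
(see \cite[\S1]{JLST}). The set $\Crit(\pi)$ consists of the Hecke characters unramified outside $p\infty$ whose infinity type satisfies
\begin{equation}\label{eq:critical}
-\lambda_{\sigma,n}\leq j_\sigma\leq-\lambda_{\sigma,n+1}\qquad\text{for all }\sigma .
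\end{equation}
The Gauss sum is $\tau(\chi_f)=\prod_{v\nmid\infty}\tau(\chi_v)$. Here $\tau(\chi_v)=\chi_v(\varpi_v)^{-\delta_v}$ if $\chi_v$ is unramified, and if $\chi_v$ has conductor exponent $\beta>0$, then
\[
\tau(\chi_v)=\sum_{c\in(\cO_v/\varpi_v^\beta)^\times}\chi_v(c\varpi_v^{-\beta-\delta_v})\,\psi_v(c\varpi_v^{-\beta-\delta_v}).
\]

\subsection{Characters and distributions on Galois groups}

Class field theory identifies $\Galp$ with the quotient of $\A_F^\times$ by the closed subgroup generated by $F^\times$, the identity component at infinity, and $\prod_{v\nmid p\infty}\cO_v^\times$. For $\chi$ of infinity type $\bj$, put
\[
\chi_{[p]}(x)=\chi(x)\,x_\infty^{-\bj}\,x_p^{\bj}.
\]
This is a $p$-adically continuous character of the compact group $\pi_0(F^\times\backslash\A_F^\times)$, so its values are units. It factors through $\Galp$ if $\chi\in\Crit(\pi)$.

Call a function on a finite free $\Z_p$-module \emph{integral} if, in linear coordinates, it is a power series whose coefficients lie in $\cO_L$ and tend to $0$. We use the same word for matrices of such functions, and for maps between finite free $\Z_p$-modules given by such series over $\Z_p$. Products and composites of integral maps are integral.

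Let $\|\cdot\|_\bm$ be the Gauss norm on the functions $f:\Galp\to L$ that are analytic on each coset of the image of $1+\varpi^\bm\cO_p$. Thus $\|f\|_\bm\leq1$ means that $x\mapsto f(y(1+\varpi^\bm x))$ is integral on $\cO_p$ for every $y\in\Galp$. The space $\cA(\Galp,L)$ of locally analytic functions is the direct limit of these Banach spaces.

\begin{definition}
A linear form $\cL$ on $\cA(\Galp,L)$ is \emph{admissible of growth $(h_\pri)$} if there is a constant $C$ such that $|\cL(f)|_p\leq Cp^{\sum h_\pri m_\pri}$ for all $\bm$ and all $f$ with $\|f\|_\bm\leq1$.
\end{definition}

Such a form is continuous, hence is a locally analytic distribution.

\subsection{Algebraic and analytic coefficient modules}

Let $\rho=\otimes_\sigma\rho_\sigma$ be the representation of $\mathrm{Res}_{F/\Q}\GL_n$ of highest weight $(\lambda_{\sigma,1},\dots,\lambda_{\sigma,n})_\sigma$. Choose bases in which each $\rho_\sigma$ has entries in $\Z[x_{ik},\det^{-1}]$. By \eqref{eq:pure}, the representation of $H$ of highest weight $\lambda$ is
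\[
V_\lambda^H=\mathrm{End}(\rho),\qquad\langle h\rangle T=(\det h_2)^{\sw}\rho(h_1)\,T\,\rho(h_2)^{-1}.
\]
By transitivity of algebraic induction, $V_\lambda$ is the space of regular functions $G\to V_\lambda^H$ satisfying \eqref{eq:law}.

\begin{lemma}\label{lem:branching}
If $\bj$ satisfies \eqref{eq:critical}, there is a vector $v_\bj\in V_\lambda$ with $v_\bj[X]=(\det X)^\bj\rho(X)$ for invertible $X$. It spans the space of $v\in V_\lambda$ such that
\begin{equation}\label{eq:eigen}
hv=(\det h_1)^{-\bj}(\det h_2)^{\bj+\sw}\,v\qquad(h\in H).
\end{equation}
\end{lemma}

\begin{proof}
We may treat one $\sigma$ at a time. Write $\rho=\rho_0\otimes\det^{\lambda_n}$, so that $\rho_0$ is polynomial. For $g\in\GL_{2n}$, let $(a\ \,b)$ be the top block row of $g$, and $b'$ the top right block of $g^{-1}$. Put
\[
v_j(g)=\det(-b)^{j+\lambda_n}\det(a)^{-j-\lambda_{n+1}}\det(g)^{\lambda_{n+1}}\rho_0(ab').
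\]
This is regular by \eqref{eq:critical}. Replacing $g$ by $\bar nhg$ replaces $(a,b,b')$ by $(h_1a,h_1b,b'h_2^{-1})$, which gives \eqref{eq:law} because $\lambda_n+\lambda_{n+1}=\sw$. At $g=u(-X)$ we have $(a,b,b')=(1,-X,X)$, which gives the formula for $v_j[X]$.

An element $v\in V_\lambda$ is determined by the values $v[X]$ with $X$ invertible, so $v_j$ satisfies \eqref{eq:eigen} by \eqref{eq:action}. Conversely, let $v$ satisfy \eqref{eq:eigen}. Taking $h_1=h_2$ shows that $v[1]$ commutes with $\rho$, so is a scalar. Taking $h=(X,1)$ then shows that $v=v[1]\,v_j$.
\end{proof}

Let $\cA_\lambda\supset V_\lambda$ be the space of locally analytic functions $J_p\to V_\lambda^H(L)$ satisfying \eqref{eq:law} for $\bar n,h\in J_p$. Through $f\mapsto f[\,\cdot\,]$, it is the space of all locally analytic functions $\M_n(\cO_p)\to V_\lambda^H(L)$. Its continuous dual is $\cD_\lambda$, and restriction gives $\mathrm{sp}:\cD_\lambda\to V_\lambda^\vee$. In the \emph{$*$-action} on $\cA_\lambda$, the group $J_p$ acts by right translation and $(t_\pri^{-1}*f)[X]=f[\varpi_\pri X]$. By \eqref{eq:action},
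\begin{equation}\label{eq:zoom}
(g_Y^{-1}*f)[X]=f[Y+\varpi^\bm X],\qquad g_Y^{-1}*v=\lambda(t^\bm)\,g_Y^{-1}v\quad(v\in V_\lambda).
\end{equation}
On $\cD_\lambda$ and $V_\lambda^\vee$ we have the dual action $(g*\mu)(f)=\mu(g^{-1}*f)$.

Let $\cA_\lambda^\circ\subset\cA_\lambda$ consist of the $f$ for which $f[X]$ is integral. The geometric series gives the following fact.
\begin{itemize}
\item[$(\dagger)$] Let $a(X)\in\M_n(\cO_p)$ be an integral map which, as a power series, is congruent to an invertible constant modulo each $\pri$. Then $a(X)^{-1}$, $\rho(a(X))^{\pm1}$ and $(\det a(X))^\sw$ are integral.
\end{itemize}
For $k=\mat abcd\in J_p$ we have
\[
(kf)[X]=\langle(a-Xc,\ d+cX')\rangle f[X'],\qquad X'=(a-Xc)^{-1}(Xd-b).
\]
As $c\equiv0$ modulo each $\pri$, it follows from $(\dagger)$ that $\cA_\lambda^\circ$ is stable under $J_p$. So is $\cD_\lambda^\circ=\{\mu\in\cD_\lambda:\mu(\cA_\lambda^\circ)\subset\cO_L\}$. By continuity, $\cD_\lambda=\cD_\lambda^\circ[1/p]$.

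\subsection{Locally symmetric spaces and local systems}\label{sec:spaces}

For an open compact subgroup $K=K^pJ_p$ of $G(\A_f)$, put $K_H=K\cap H(\A_f)$ and
\[
\widetilde S=G(\R)/K_\infty^\circ\times G(\A_f),\qquad S_K=G(\Q)\backslash\widetilde S/K.
\]
We take $K^p$ so small that $\eta(\det k_2)=1$ for $k\in K_H$, and that every element of $G(\Q)$ with a fixed point on $\widetilde S/K$ is a totally positive scalar unit $z$ with $z^\sw=1$. These units act trivially on all our coefficient modules, which therefore define local systems on the manifold $S_K$. We denote a module and its local system by the same letter.

A \emph{chain} with coefficients in $M$ is a sum $\sum\Delta\otimes a$ that is locally finite on $S_K$. Here $\Delta$ is a smooth simplex in $\widetilde S$, $a\in M$, and $\gamma\Delta k\otimes a=\Delta\otimes k_pa$ for $\gamma\in G(\Q)$, $k\in K$. A \emph{cochain} with values in $M'$ is a function of $\Delta$ with $c(\gamma\Delta k)=k_p^{-1}c(\Delta)$. A $J_p$-invariant pairing $M'\times M\to R$ gives an $R$-valued pairing $\langle\ ,\ \rangle$ between compactly supported cohomology classes and cycles, natural in the coefficients.

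On cochains with values in $\cD_\lambda$ or $V_\lambda^\vee$, the Hecke operator is $(U^\bm c)(\Delta)=\sum_Yg_Y*c(\Delta g_Y)$. Its adjoint is the chain map
\begin{equation}\label{eq:hecke}
(\Delta\otimes a)U^\bm=\sum_Y\Delta g_Y\otimes(g_Y^{-1}*a).
\end{equation}

\subsection{Automorphic cohomology classes}\label{sec:classes}

By a \emph{form} we mean a $K$-invariant, $V_\lambda^\vee(\C)$-valued differential form $\nu$ on $\widetilde S$ with $\gamma^*\nu=\gamma\cdot\nu$ for $\gamma\in G(\Q)$. It defines the cochain
\begin{equation}\label{eq:deRham}
c_\nu(\Delta)=g_p^{-1}\int_\Delta\nu\qquad\text{for }\Delta\subset G(\R)/K_\infty^\circ\times\{g_f\}.
\end{equation}

Put $K_{H,\infty}=K_\infty\cap H(\R)$ and $r=\dim H(\R)/K_{H,\infty}$. Gothic letters denote real Lie algebras. Let $\omega\in\mathrm{Hom}_{K_\infty^\circ}(\wedge^r(\mathfrak g/\mathfrak k),\pi_\infty\otimes V_\lambda^\vee)$ be a cocycle. To $\varphi\in\pi_f^K$ is attached a closed $r$-form $\nu_\varphi$. If $\omega(\be)=\sum_i\varphi_i\otimes\mu_i$, the value of $\nu_\varphi$ on the left translate of $\be$ by $g\in G(\A)$ is
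\begin{equation}\label{eq:form}
\sum_i(\varphi_i\otimes\varphi)(g)\cdot g_\infty\mu_i .
\end{equation}
This form is rapidly decreasing, because $\pi$ is cuspidal. The compactly supported forms and the rapidly decreasing forms have the same cohomology \cite[Thm.~5.2]{Bor81}. Hence
\begin{equation}\label{eq:borel}
\nu_\varphi=\nu_{\mathrm c}+d\nu',
\end{equation}
with $\nu_{\mathrm c}$ compactly supported on $S_K$ and $\nu'$ rapidly decreasing. Let $\Theta(\varphi)\in\Hc(S_K,V_\lambda^\vee)$ be the class of $\nu_{\mathrm c}$. By \eqref{eq:zoom} and \eqref{eq:deRham}, we have $U_\pri\Theta(\varphi)=\lambda(t_\pri)\Theta(U_\pri\varphi)$.

\section{Local test data}

\subsection{Friedberg--Jacquet integrals}

The Shalika period of $\pi$ is a product of non-zero functionals $\ell_v\in\mathrm{Hom}_{\cS(F_v)}(\pi_v,\eta_v\otimes\psi_v)$. Put
\[
Z_v(\varphi_v,\chi_v,s)=\int_{\GL_n(F_v)}\ell_v\big(\mat g001\varphi_v\big)\,\chi_v(\det g)\,|\det g|^{s-1/2}\,dg,
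\]
where $\GL_n(\cO_v)$ has volume $1$ for finite $v$. For a Hecke character $\chi$ and $h\in H(\A)$, put
\[
\xi_\chi(h)=\chi(\det h_1h_2^{-1})\,\eta(\det h_2)^{-1}.
\]
The following is \cite[Props.~2.3, 3.1, 3.2]{FJ93}; see also \cite[\S2]{JST}, which covers the archimedean places.

\begin{theorem}[Friedberg--Jacquet]\label{thm:FJ}
\leavevmode
\begin{enumerate}[(i)]
\item $Z_v$ converges for $\mathrm{Re}(s)\gg0$, and $Z_v^\circ=Z_v/L(\pi_v\times\chi_v,s)$ is entire.
\item For finite $v$ there is $\varphi_v^{\mathrm{FJ}}\in\pi_v$, spherical if $\pi_v$ is, such that for every unramified $\chi_v$ we have $Z_v^\circ(\varphi_v^{\mathrm{FJ}},\chi_v,s)=q_v^{n\delta_v(s-1/2)}\tau(\chi_v)^n$.
\item For a suitable Haar measure and any $\varphi=\otimes_v\varphi_v\in\pi$, the integral
\[
\int_{Z_G(\A)H(\Q)\backslash H(\A)}\varphi(h)\,\xi_\chi(h)\,|\det h_1h_2^{-1}|^{s-1/2}\,dh
\]
converges absolutely for all $s$, is entire, and equals $\prod_vZ_v(\varphi_v,\chi_v,s)$ for $\mathrm{Re}(s)\gg0$.
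\end{enumerate}
\end{theorem}

\subsection{$Q$-refinements and local choices at $\pri|p$}\label{sec:p}

In this subsection all groups are taken over $F_\pri$, and we omit the subscript $\pri$. Being spherical and generic, $\pi$ is the full normalised induction of $(\theta_1,\dots,\theta_{2n})$, taken in any order and from either Borel subgroup. The eigenvalues of $U$ on $\pi^J$, counted with multiplicity, are $q^{n^2/2}\prod_{i\in I}\theta_i(\varpi)$ for the subsets $I$ of size $n$ \cite[Lem.~4.8.4]{Che04}. A \emph{regular spin $Q$-refinement} is a simple eigenvalue $\alpha$ such that, for a suitable ordering which we fix,
\[
\theta_i\theta_{n+i}=\eta\quad(1\leq i\leq n),\qquad\alpha=q^{n^2/2}\,\theta_{n+1}\cdots\theta_{2n}(\varpi).
\]
Simplicity implies that
\begin{equation}\label{eq:regular}
\theta_a\neq\theta_b\qquad\text{whenever }a\leq n<b.
\end{equation}

Put $\pi_1=\Ind(\theta_{n+1},\dots,\theta_{2n})$ and $\pi_2=\Ind(\theta_1,\dots,\theta_n)$. These are irreducible. We realise $\pi$ as the space of smooth functions $G\to\pi_1\otimes\pi_2$ satisfying \eqref{eq:law} with
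\[
\langle h\rangle=|\det h_1^{-1}h_2|^{n/2}\,\pi_1(h_1)\otimes\pi_2(h_2).
\]
Note that $\langle t\rangle=\alpha$. Let $\pi^{\mathrm{op}}$ be the subspace of functions supported in the open cell $\overline QN$. The map $f\mapsto f[\,\cdot\,]$ identifies it with $C_c^\infty(\M_n(F_\pri),\pi_1\otimes\pi_2)$.

\begin{lemma}\label{lem:open}
The Shalika functional $\ell$ is non-zero on $\pi^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
Let $\overline B$ be the lower triangular Borel subgroup and $\vartheta=(\theta_{n+1},\dots,\theta_{2n},\theta_1,\dots,\theta_n)$, so that $\pi=\Ind_{\overline B}^G\vartheta$. Each double coset in $\overline B\backslash G/\cS$ contains a permutation matrix. Indeed, $G$ is the union of the cells $\overline BwQ$; the group $H\cap w^{-1}\overline Bw$ is a product $B_1\times B_2$ of Borel subgroups containing the diagonal torus; and $h\mapsto h_1h_2^{-1}$ identifies $(B_1\times B_2)\backslash Q/\cS$ with $B_1\backslash\GL_n/B_2$.

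Suppose $\ell(\pi^{\mathrm{op}})=0$, and filter $\pi/\pi^{\mathrm{op}}$ by supports along the double cosets outside $\overline BQ=\overline QN$. Some graded piece then carries a non-zero Shalika functional. This piece is compactly induced from $\cS_w=\cS\cap w^{-1}\overline Bw$, for a permutation matrix $w\notin H$. As $\cS$ is unimodular, Frobenius reciprocity \cite[2.29]{BZ76} gives
\begin{equation}\label{eq:frobenius}
(\vartheta\cdot\mathrm{mod}_{\overline B}^{1/2})(wsw^{-1})=(\eta\otimes\psi)(s)\cdot\mathrm{mod}_{\cS_w}(s)\qquad(s\in\cS_w),
\end{equation}
where $\mathrm{mod}_P=|\det\mathrm{Ad}_P|$ is the modulus character.

Fix $i\leq n$, and put $a=w(i)$ and $b=w(n+i)$. If $a>b$, then $u(xE_{ii})\in\cS_w$ for all $x$, and \eqref{eq:frobenius} says that $\psi$ is trivial. So $a<b$.

Next let $s$ be diagonal, with $y$ in positions $i$ and $n+i$ and $1$ elsewhere. Then $\mathrm{mod}_{\overline B}^{1/2}(wsw^{-1})=|y|^{a+b-2n-1}$, and $\mathrm{mod}_{\cS_w}(s)$ is also an integral power of $|y|$. So $\vartheta_a\vartheta_b=\eta|\cdot|^k$ for some $k\in\Z$. The twist of $\pi$ by $|\eta|^{-1/2}$ is unitary and generic, so its Satake parameters have absolute values strictly between $q^{-1/2}$ and $q^{1/2}$ \cite[Cor.~2.5]{JS81}. Hence $k=0$.

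Thus $\vartheta_a=\eta\vartheta_b^{-1}=\vartheta_{b\pm n}$. By \eqref{eq:regular}, the indices $a$ and $b$ lie in different halves of $\{1,\dots,2n\}$, so $a\leq n<b$. This holds for every $i$, so $w\in H$, a contradiction.
\end{proof}

For a character $\chi$ of $F_\pri^\times$, let $\Psi_\chi$ be the function on $\M_n(F_\pri)$ equal to $\chi\circ\det$ on $\GL_n(\cO)$ and to $0$ elsewhere. Write $\gamma(s,\cdot,\psi)$ for Tate's gamma factor.

\begin{proposition}\label{prop:local}
There are an $\alpha$-eigenvector $\varphi^\alpha\in\pi^J$ and a linear map $C_c^\infty(\M_n(F_\pri))\to\pi$, $\Psi\mapsto\varphi_\Psi$, with the following properties.
\begin{enumerate}[(i)]
\item If $\Psi$ is supported on $\M_n(\cO)$ and constant modulo $\varpi^m$, then $\sum_Y\Psi(Y)\,g_Y\varphi^\alpha=\alpha^m\varphi_\Psi$.
\item For every $\chi$, we have $Z(\varphi_{\Psi_\chi},\chi,s)=\prod_{i=n+1}^{2n}\gamma(1-s,\theta_i^{-1}\chi^{-1},\psi)$.
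\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:action} and the uniqueness of Haar measure, the equivariance of $\ell$ under $N$ shows that
\[
\ell(f)=\int_{\M_n(F_\pri)}\kappa(f[X])\,\psi(\tr X)\,dX\qquad(f\in\pi^{\mathrm{op}})
\]
for a unique linear form $\kappa$ on $\pi_1\otimes\pi_2$. Here $dX$ is self-dual. Equivariance under the diagonal $\GL_n$ makes $\kappa$ an invariant pairing between $\pi_1$ and $\pi_2\otimes\eta^{-1}$. It is non-zero by Lemma \ref{lem:open}, hence perfect. So there are spherical vectors $e_i\in\pi_i$ with $\kappa(e_1\otimes e_2)=1$.

Define $\varphi_\Psi\in\pi^{\mathrm{op}}$ by $\varphi_\Psi[X]=\Psi(X)\,e_1\otimes e_2$, and let $\varphi^\alpha$ correspond to the indicator function of $\M_n(\cO)$. By the Iwahori factorisation, $\varphi^\alpha$ is supported on $\overline QJ$ and constant on $J$, so it is fixed by $J$. By \eqref{eq:action}, the vector $\alpha^{-m}g_Y\varphi^\alpha$ corresponds to the indicator function of $Y+\varpi^m\M_n(\cO)$. This proves (i), of which $U\varphi^\alpha=\alpha\varphi^\alpha$ is a special case.

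For (ii), put $\widehat\Psi(g)=\int\Psi(X)\psi(\tr gX)\,dX$. Using \eqref{eq:action} and substituting $gX$ for $X$, we get
\[
\ell\big(\mat g001\varphi_\Psi\big)=|\det g|^{n/2}\,\widehat\Psi(g)\,\kappa(\pi_1(g)e_1\otimes e_2).
\]
The function $c(g)=\chi(\det g)\kappa(\pi_1(g)e_1\otimes e_2)$ is a matrix coefficient of $\pi_1\times\chi$. Therefore
\begin{align*}
Z(\varphi_\Psi,\chi,s)&=\int\widehat\Psi(g)\,c(g)\,|\det g|^{s+\frac{n-1}2}dg\\
&=\prod_{i=n+1}^{2n}\gamma(1-s,\theta_i^{-1}\chi^{-1},\psi)\cdot\int\Psi(g)\,c(g^{-1})\,|\det g|^{1-s+\frac{n-1}2}dg .
\end{align*}
The second equality, one of meromorphic continuations, is the Godement--Jacquet functional equation for a principal series \cite[Thms.~3.3, 3.4]{GJ72}. For $\Psi=\Psi_\chi$ the last integrand is the indicator function of $\GL_n(\cO)$.
\end{proof}

Let $\chi$ have conductor exponent $\beta$. Tate's formulas read
\[
\gamma(\tfrac12,\chi^{-1},\psi)=q^{-\beta/2}\tau(\chi)\quad(\beta>0),\qquad
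\gamma(\tfrac12,\chi^{-1},\psi)=\tau(\chi)\,\frac{1-\chi^{-1}(\varpi)q^{-1/2}}{1-\chi(\varpi)q^{-1/2}}\quad(\beta=0).
\]
Apply these to $\theta_i\chi$. Since $\tau(\theta_i\chi)=\theta_i(\varpi)^{-\beta-\delta}\tau(\chi)$ and $\prod_{i>n}\theta_i(\varpi)=q^{-n^2/2}\alpha$, we obtain in both cases
\begin{equation}\label{eq:euler}
Z(\varphi_{\Psi_\chi},\chi,\tfrac12)=(q^{n^2/2}/\alpha)^{\delta}\cdot\tau(\chi)^n\cdot e(\pi,\chi).
\end{equation}

\subsection{Classes at infinity}\label{sec:infty}

Fix a basis $\be$ of the line $\wedge^r(\mathfrak h/\mathfrak k_H)\subset\wedge^r(\mathfrak g/\mathfrak k)$. For a cocycle $\omega$ as in \S\ref{sec:classes}, let $\omega_\bj\in\pi_\infty$ be the contraction of $\omega(\be)\in\pi_\infty\otimes V_\lambda^\vee$ with $v_\bj$. For $\chi\in\Crit(\pi)$ of infinity type $\bj$, the \emph{modular symbol at infinity} is
\[
\cP_{\chi_\infty}(\omega)=Z_\infty^\circ(\omega_\bj,\chi_\infty,\tfrac12),\qquad Z_\infty^\circ=\otimes_{v|\infty}Z_v^\circ .
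\]
The non-vanishing theorem of \cite[\S\S3--4]{JST} (see also \cite{JLST}) states that $\cP_1$ is a non-zero linear form for any RASCAR for which $\bj=0$ satisfies \eqref{eq:critical}. Applying it to $\pi\times\chi$ shows that $\cP_{\chi_\infty}\neq0$. Only finitely many $\chi_\infty$ occur, so there are cocycles $\omega$ on which none of these forms vanishes. Fix any such $\omega$, and define the \emph{period}
\[
\Omega_{\pi,\chi_\infty}=\cP_{\chi_\infty}(\omega)^{-1}.
\]

\begin{remark}\label{rem:sign}
The period depends on a generator of the line \eqref{eq:eigen}. We normalise the generator at $u(-1)$, whereas \cite[Def.~3.9, Prop.~6.2]{Wil} amounts to normalising it at $u(1)$. Up to a constant, the two periods differ by $(-1)^{n\sum j_\sigma}$, so they agree for even $n$. For odd $n$ the choice corresponds to that of $\psi^{\pm1}$ in the Gauss sum: translating $L_p(\tilde\pi)$ by $-1\in\cO_p^\times$ gives Theorem A with the generator of \cite{Wil} and with $\tau$ formed from $\psi^{-1}$. (If $\tau$ is formed from $\psi$, a factor $\chi(-1)^n$ appears to be missing from \cite[Prop.~3.6]{Wil}. For $n=1$, the twist by $u(-1)$ used there produces $\psi(-g)$.)
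\end{remark}

\subsection{Summary}

For $\chi\in\Crit(\pi)$, put $\Psi_\chi=\prod_{\pri|p}\Psi_{\chi_\pri}$, and define vectors of $\pi_f$ by
\[
\varphi_f=\bigotimes_{v\nmid p\infty}\varphi_v^{\mathrm{FJ}}\otimes\bigotimes_{\pri|p}\varphi^{\alpha_\pri},\qquad
\varphi_{f,\chi}=\bigotimes_{v\nmid p\infty}\varphi_v^{\mathrm{FJ}}\otimes\bigotimes_{\pri|p}\varphi_{\Psi_{\chi_\pri}} .
\]
We assume that $K$ fixes $\varphi_f$. If the conductor of $\chi$ divides $\varpi^\bm$, Proposition \ref{prop:local}(i) gives
\begin{equation}\label{eq:twist}
\sum_Y\Psi_\chi(Y)\,g_Y\varphi_f=\alpha^\bm\varphi_{f,\chi}.
\end{equation}

\section{The automorphic cycle}

Put
\[
\widetilde S_H=H(\R)/K_{H,\infty}^\circ\times H(\A_f),\qquad S_H=H(\Q)\backslash\widetilde S_H/K_H.
\]
This is a manifold of dimension $r$, on which the left translates of $\be$ define an orientation and a volume form. The natural map $S_H\to S_K$ is proper \cite[Lem.~2.7]{Ash80}. For $f\in\cA(\Galp,L)$ and $h\in H(\A)$, define $s_f(h)\in\cA_\lambda$ by
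\begin{equation}\label{eq:section}
s_f(h)[X]=
\begin{cases}
\eta_{[p]}(\det h_2)^{-1}\,f\big(\det(h_1h_2^{-1})\det X\big)\,\rho(X)&\text{if }X\in\GL_n(\cO_p),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:section}
For $\gamma\in H(\Q)$, $k\in K_H$ and $h'\in H(\R)^\circ$, we have $s_f(\gamma hkh')=k_p^{-1}s_f(h)$.
\end{lemma}

\begin{proof}
The elements $\gamma$ and $h'$, and the prime-to-$p$ part of $k$, do not affect \eqref{eq:section}. So let $k=(k_1,k_2)\in H(\Z_p)$. Then
\[
\langle k^{-1}\rangle\rho(k_1Xk_2^{-1})=(\det k_2)^{-\sw}\rho(X)=\eta_{[p]}(\det k_2)^{-1}\rho(X),
\]
and the claim follows from \eqref{eq:action}.
\end{proof}

Thus $s_f$ is a global section of $\cA_\lambda$ over $S_H$. Represent the fundamental class of $S_H$ by the sum of the oriented $r$-simplices of a smooth triangulation, and lift each of them to a simplex $\Delta$ in $\widetilde S_H$. The function $s_f$ is constant on $\Delta$.

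\begin{definition}
Let $\cyc(f)=\sum_\Delta\Delta\otimes s_f(\Delta)$, pushed forward to $S_K$.
\end{definition}

By Lemma \ref{lem:section} and properness, this is a locally finite cycle with coefficients in $\cA_\lambda$. It is linear in $f$. By \eqref{eq:hecke}, the coefficients of $\cyc(f)U^\bm$ are the functions $g_Y^{-1}*s_f(h)$, which we now describe. Let $\xi_{\chi,[p]}$ be defined like $\xi_\chi$, but from $\chi_{[p]}$ and $\eta_{[p]}$.

\begin{proposition}\label{prop:zoom}
Let $\bm$ be a multiexponent, $Y\in\M_n(\cO_p)$ and $h\in H(\A)$.
\begin{enumerate}[(i)]
\item If $\|f\|_\bm\leq1$, then $g_Y^{-1}*s_f(h)\in\cA_\lambda^\circ$.
\item If $\chi\in\Crit(\pi)$ has infinity type $\bj$ and conductor dividing $\varpi^\bm$, then
\[
g_Y^{-1}*s_{\chi_{[p]}}(h)=\lambda(t^\bm)\,\Psi_\chi(Y)\,\xi_{\chi,[p]}(h)\,g_Y^{-1}v_\bj\ \in V_\lambda .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
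By \eqref{eq:zoom}, the function in question is $X\mapsto s_f(h)[Y+\varpi^\bm X]$.

(i) This function is zero unless $Y\in\GL_n(\cO_p)$. In that case $\det(Y+\varpi^\bm X)=\det(Y)(1+\varpi^\bm P(X))$, with $P$ a polynomial over $\cO_p$, so the factor of \eqref{eq:section} involving $f$ is integral. The factor $\rho(Y+\varpi^\bm X)$ is integral by $(\dagger)$, and $\eta_{[p]}(\det h_2)$ is a unit.

(ii) We have $\chi_{[p]}(x)=\chi(x)x^\bj$ on $\cO_p^\times$. So $s_{\chi_{[p]}}(h)[X]=\xi_{\chi,[p]}(h)\Psi_\chi(X)v_\bj[X]$ by Lemma \ref{lem:branching}. As $\Psi_\chi(Y+\varpi^\bm X)=\Psi_\chi(Y)$, the claim follows from \eqref{eq:zoom}.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{Construction}\label{sec:construction}

The class $\phi=\Theta(\varphi_f)$ is defined over a finite extension $L$ of $\Q_p$, and has $U_\pri$-eigenvalue $\alpha_\pri^\circ=\lambda(t_\pri)\alpha_\pri$. The refinement $\tilde\pi$ is \emph{non-$Q$-critical} if
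\[
\mathrm{sp}:\Hc(S_K,\cD_\lambda)\longrightarrow\Hc(S_K,V_\lambda^\vee)
\]
is an isomorphism on the generalised eigenspaces at $\tilde\pi$ for the $U_\pri$ and the unramified Hecke operators \cite[Def.~7.1]{Wil}. We use only the resulting existence of a class $\Phi\in\Hc(S_K,\cD_\lambda)$ with
\[
\mathrm{sp}(\Phi)=\phi,\qquad U_\pri\Phi=\alpha_\pri^\circ\Phi\quad\text{for all }\pri|p.
\]
These relations survive pull-back to a smaller $K^p$, so the smallness assumption of \S\ref{sec:spaces} loses no generality.

\begin{definition}
For $f\in\cA(\Galp,L)$, let $\cL(f)=\langle\Phi,\cyc(f)\rangle\in L$.
\end{definition}

The definition commutes with finite extension of $L$. For every multiexponent $\bm$, we have
\begin{equation}\label{eq:key}
(\alpha^\circ)^\bm\,\cL(f)=\langle U^\bm\Phi,\cyc(f)\rangle=\langle\Phi,\cyc(f)U^\bm\rangle .
\end{equation}

\subsection{Growth conditions}

\begin{proposition}\label{prop:growth}
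$\cL$ is admissible of growth $(v_p(\alpha_\pri^\circ))_{\pri|p}$.
\end{proposition}

\begin{proof}
Compactly supported cohomology commutes with direct limits, and $\cD_\lambda=\cD_\lambda^\circ[1/p]$. So some multiple $p^k\Phi$ comes from $\Hc(S_K,\cD_\lambda^\circ)$. If $\|f\|_\bm\leq1$, then $\cyc(f)U^\bm$ is a cycle with coefficients in $\cA_\lambda^\circ$, by Proposition \ref{prop:zoom}(i). Now \eqref{eq:key} gives $p^k(\alpha^\circ)^\bm\cL(f)\in\cO_L$, which is the required bound with $C=p^k$.
\end{proof}

\subsection{Interpolation}

\begin{proposition}\label{prop:period}
If $\chi\in\Crit(\pi)$ has infinity type $\bj$, then
\[
\cL(\chi_{[p]})=\int_{S_H}(\omega_\bj\otimes\varphi_{f,\chi})(h)\,\xi_\chi(h)\,d\mathrm{vol}(h).
\]
\end{proposition}

\begin{proof}
Choose $\bm$ so that the conductor of $\chi$ divides $\varpi^\bm$. By \eqref{eq:eigen} and the definition of $\chi_{[p]}$ and $\eta_{[p]}$, we have
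\[
\xi_{\chi,[p]}(h)\,h_pv_\bj=\xi_\chi(h)\,h_\infty v_\bj\qquad(h\in H(\A)).
\]
Call this vector $y(h)$. The left side shows that $y$ is constant on each connected component of $\widetilde S_H$. For a form $\nu$ of any degree, let $g_Y\nu$ be its pull-back under right translation by $g_Y$, and define a scalar-valued differential form on $\widetilde S_H$ by
\[
T\nu=\sum_Y\Psi_\chi(Y)\,\langle g_Y\nu,\,y\rangle .
\]
By \eqref{eq:hecke}, \eqref{eq:deRham} and Proposition \ref{prop:zoom}(ii), every simplex $\Delta$ in $\widetilde S_H$ of the appropriate dimension satisfies
\begin{equation}\label{eq:simplex}
\big\langle c_\nu,\ (\Delta\otimes s_{\chi_{[p]}}(\Delta))U^\bm\big\rangle=\lambda(t^\bm)\int_\Delta T\nu .
\end{equation}
The left side depends only on the image of $\Delta$ in $S_H$, so $T\nu$ descends to $S_H$.

The cycle $\cyc(\chi_{[p]})U^\bm$ has coefficients in $V_\lambda$, so we may replace $\Phi$ by $\mathrm{sp}(\Phi)=\phi$ on the right of \eqref{eq:key}. Write $\nu_{\varphi_f}=\nu_{\mathrm c}+d\nu'$ as in \eqref{eq:borel}. Summing \eqref{eq:simplex} over the triangulation and dividing by $\lambda(t^\bm)$ gives
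\[
\alpha^\bm\cL(\chi_{[p]})=\int_{S_H}T\nu_{\mathrm c}=\int_{S_H}T\nu_{\varphi_f}.
\]
The second equality is Stokes' theorem: $T$ commutes with $d$, and $T\nu'$ is rapidly decreasing because $y$ has moderate growth.

Finally, $(h_\infty\mu)(y(h))=\xi_\chi(h)\mu(v_\bj)$ for $\mu\in V_\lambda^\vee$. So by \eqref{eq:form} and \eqref{eq:twist}, the value of $T\nu_{\varphi_f}$ on the left translate of $\be$ by $h$ is $\alpha^\bm(\omega_\bj\otimes\varphi_{f,\chi})(h)\,\xi_\chi(h)$.
\end{proof}

\subsection{Proof of Theorem A}

The integrand in Proposition \ref{prop:period} is invariant under $Z_G(\A)$, which acts on $S_H$ through a finite group. So the integral is $c_0$ times the integral of Theorem \ref{thm:FJ}(iii) at $s=1/2$, for a constant $c_0>0$ that depends only on $K_H$ and the measures. We evaluate the local factors by \S\ref{sec:infty} at infinity, by Theorem \ref{thm:FJ}(ii) at $v\nmid p\infty$, and by \eqref{eq:euler} at $\pri|p$. This gives
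\[
\cL(\chi_{[p]})=c_1\cdot\tau(\chi_f)^n\cdot\prod_{\pri|p}e(\pi_\pri,\chi_\pri)\cdot\frac{L^{(p)}(\pi,\chi)}{\Omega_{\pi,\chi_\infty}},
\qquad c_1=c_0\prod_{\pri|p}\big(q_\pri^{n^2/2}/\alpha_\pri\big)^{\delta_\pri}.
\]
The constant $c_1$ is non-zero and independent of $\chi$. Enlarge $L$ to contain $A/c_1$, and put $L_p(\tilde\pi)=(A/c_1)\cL$. Then (a) holds, and (b) is Proposition \ref{prop:growth}. \qed

\end{document}
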